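\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LG}{\mathrm{LG}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\git}{/\!\!/}
\newcommand{\red}{/\!\!/\!\!/}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}

\begin{document}

\title[Symplectic desingularization of moduli of Higgs bundles]
{Symplectic desingularization of the moduli space of Higgs bundles
with trivial determinant: an elementary proof}
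\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiem and Yoo proved that the moduli space $\bM$ of $SL(2)$-Higgs
pairs on a curve of genus $g\ge2$ has a symplectic desingularization
exactly when $g=2$. We give a short proof of both halves of this
theorem. The proof of non-existence uses two anticommuting matrices
and the rank of a 2-form, and needs no description of the
singularities of $\bM$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g\ge2$. We write
$\bM$ for the moduli space of semistable Higgs pairs $(V,\phi)$,
where $V$ has rank 2 and trivial determinant and
$\phi\in H^0(\End_0V\otimes K_X)$. It has dimension $6g-6$, and its
stable locus $\bM^s$ carries a holomorphic symplectic form $\omega$.
A \emph{symplectic desingularization} is a proper birational morphism
$f:Y\to\bM$, not assumed projective, such that $Y$ is smooth and
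$f^*\omega$ extends to a holomorphic symplectic form $\omega_Y$ on
$Y$. Our purpose is to give a simple proof of the following result of
Kiem and Yoo \cite[Theorem 1.1]{KY}.

\begin{theorem}\label{main}
(Theorem \ref{exist} and Corollary \ref{nonexist}.)\\
(1) If $g=2$, the blow-up of $\bM$ along the reduced subvariety
$\bM-\bM^s$ is a symplectic desingularization.\\
(2) If $g\ge3$, then $\bM$ has no symplectic desingularization.
\end{theorem}

The proof in \cite{KY} runs O'Grady's construction \cite{OG} of the
Kirwan desingularization and then computes the stringy E-function of
$\bM$. (We neither use nor recompute that function.) The later and
shorter proofs of non-existence follow Kaledin, Lehn and Sorger
\cite{KLS}; see \cite{BS,HSS} for character varieties and
\cite{Ti,Nam} for Higgs pairs. They pass to a local model by
Simpson's theorems \cite[II, \S10]{Si}, which rest on harmonic
metrics and formality. They then prove that the model is factorial,
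and that it is terminal by Namikawa's criterion \cite{Na}. The later
proofs of existence \cite{BS,Fe} combine such a local model with a
theorem of Kaledin--Lehn and Lehn--Sorger \cite{KL,LS} on its
blow-up.

Our proof of (2) uses no local model, no factoriality and no
discrepancies. It consists of two observations.
\begin{enumerate}
\item[(a)] \emph{$Y-\bM^s$ contains a divisor $E$.} There is an
explicit real 2-torus in $\bM^s$ on which the universal
$PGL(2)$-bundle is nontrivial. It bounds a solid torus in $Y$, and
only a divisor can keep this solid torus from being pushed into
$\bM^s$.
\item[(b)] \emph{$\omega_Y|_E$ has rank at most $2g$.} A strictly
semistable pair is upper triangular, and the symplectic form sees
only its diagonal, which lies in $T^*\Pic^0(X)$.
\end{enumerate}
On any hypersurface $\omega_Y$ has rank $6g-8$, so $g\le2$. For (1)
we observe that near $\bM-\bM^s$ the moduli space is a reduction of a
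cotangent bundle. Luna's slice theorem, applied to the smooth base,
gives the local model together with its symplectic form, and a short
matrix computation finishes the proof.

Several of these ideas have antecedents. Step (a) is a topological
version of the ramification of the quaternion algebra $(s,t)$. Biswas,
Hogadi and Holla \cite{BHH}, extending a theorem of Nitsure
\cite{Ni}, used that ramification to compute Brauer groups of
desingularized moduli spaces of vector bundles. We have not seen it
used as an obstruction to symplectic desingularization. The comparison
of ranks in (b) is familiar from \cite{Na,Ka}, where Hodge theory does
the work done here by triangular matrices. The blow-up in (1) and its
model $\tilde Z_2$ are those of \cite{KL,LS}, although we prove all
that we need about them. Cotangent bundles of moduli of framed bundles
appear in \cite{Ma}, and slices are lifted to cotangent bundles in
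\cite{Sc}.

Section 2 lists the general facts that we quote. Section 3 proves (1)
and Section 4 proves (2); the two are independent. We work over
$\cc$, and all schemes are given their reduced structure.

\section{Preliminaries}

\subsection{Higgs pairs}\label{higgs}

Bundles come with a trivialization of the determinant, which
isomorphisms and frames must respect. A pair $(V,\phi)$ is stable
(resp.\ semistable) if every $\phi$-invariant line subbundle has
degree $<0$ (resp.\ $\le0$). The variety $\bM$ is irreducible of
dimension $6g-6$, and $\bM^s$ is a smooth dense open subset
\cite{Hi,Si}. The points of $\Sigma=\bM-\bM^s$ are represented by the
pairs
\begin{equation}\label{split}
(L,\psi)\oplus(L^{-1},-\psi),\qquad
(L,\psi)\in J\times H^0(K_X)=T^*J,
\end{equation}
where $J=\Pic^0(X)$.

Fix $o\in X$. By Simpson's construction
\cite[I, Theorem 4.10; II, \S9]{Si}, semistable pairs with a frame
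$\beta:V|_o\to\cc^2$ have a fine moduli space $\bR$. The group
$\Gamma=SL(2)/\{\pm1\}$ acts by changing $\beta$, with good quotient
\[\pi:\bR\to\bM=\bR\git\Gamma .\]
The closed orbits are those of the stable pairs and of the pairs
\eqref{split}. The stabilizer of $(V,\phi,\beta)$ is
$\mathrm{Aut}(V,\phi)/\{\pm1\}$. It is nontrivial for the pairs
\eqref{split}, while $\bR^s=\pi^{-1}(\bM^s)$ is a principal
$\Gamma$-bundle over $\bM^s$.

\subsection{The symplectic form}

A family of Higgs pairs $(V_t,\phi_t)$ parameterized by a smooth
variety $T$ defines a holomorphic 1-form on $T$,
\[
\theta_T(\xi)=\tr\bigl(\phi_t\,\kappa(\xi)\bigr)\in H^1(K_X)=\cc ,
\]
where $\kappa(\xi)\in H^1(\End_0V_t)$ is the Kodaira--Spencer class
of a tangent vector $\xi$ at $t$. This construction commutes with
pull-back. The local universal families on $\bM^s$ thus give a 1-form
$\theta$, and $\omega=d\theta$ \cite[\S4]{BR}. Hence for a family of
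stable pairs with classifying map $c:T\to\bM^s$,
\begin{equation}\label{form}
c^*\omega=d\theta_T .
\end{equation}

\subsection{Quotients}\label{quot}

Good quotients by reductive groups commute with base change, and they
send closed invariant subsets to closed subsets
\cite[Ch.~1, \S2]{MFK}. An equivariant morphism $U\to F$ of
$\Gamma$-varieties with good quotients is \emph{strongly \'etale} if
$U\git\Gamma\to F\git\Gamma$ is \'etale and
$U=F\times_{F\git\Gamma}U\git\Gamma$. We use Luna's slice theorem
\cite{Lu} in the following form. Suppose $F$ is smooth and $z\in F$
has closed orbit. Let $G$ be the stabilizer of $z$ and $H$ the normal
space to the orbit at $z$. Then there are a smooth affine
$\Gamma$-variety $U$ and strongly \'etale morphisms
\begin{equation}\label{luna}
F\longleftarrow U\longrightarrow\Gamma\times_GH ,
\end{equation}
with $z$ in the image of the first.

Let a reductive group $G$ act on a smooth variety $F$ with a good
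quotient. The zero set $\mu^{-1}(0)\subset T^*F$ of the moment map
consists of the covectors which annihilate the tangent spaces to the
orbits. We put $T^*F\red G=\mu^{-1}(0)\git G$. Its \emph{special
locus} is the image of the points of $\mu^{-1}(0)$ with nontrivial
stabilizer. Off the special locus, the canonical 2-form of $T^*F$
descends to a symplectic form, the \emph{reduced form}.

\section{Desingularization in genus 2}

In this section we reduce Theorem \ref{main} (1) to a computation on
the two varieties
\[
Z_k=T^*(\cc^k\otimes\cc^{k+1})\red SO(k+1),\qquad k=1,2,
\]
where $SO(k+1)$ acts on the second factor.

\subsection{Reduction to the models}

Let $\bF\subset\bR$ be the locus $\phi=0$, that is, the moduli space
of framed semistable bundles. It is closed and invariant, so it has a
good quotient.

\begin{lemma}\label{cot}
$T^*\bF\red\Gamma$ is an open neighborhood of $\Sigma$ in $\bM$. Its
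special locus is $\Sigma$ and its reduced form is $\omega$.
\end{lemma}

\begin{proof}
Deformations of $(V,\beta)$ are governed by the sheaf $\End_0V(-o)$
on the curve $X$. So $\bF$ is smooth, and its tangent space is the
middle term of the exact sequence
\begin{equation}\label{tangent}
sl(2)\to H^1(\End_0V(-o))\xrightarrow{\ \kappa\ }H^1(\End_0V)\to0,
\end{equation}
whose first map is the infinitesimal action. By Serre duality in
families, $T^*\bF$ parameterizes triples $(V,\phi,\beta)$ in which
$\phi$ may have a simple pole at $o$, and $\mu$ is the residue.
Therefore $\mu^{-1}(0)$ is the open subset $\bR'\subset\bR$ where $V$
is semistable, and the tautological 1-form restricts to
$\xi\mapsto\tr(\phi\,\kappa(\xi))$.

The bundle underlying a strictly semistable pair is an extension of
line bundles of degree $0$, hence semistable. So $\bR-\bR'$ is a
closed union of stable orbits, and $\bR'$ is the inverse image of an
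open neighborhood of $\Sigma$. The other assertions follow from
\S\ref{higgs} and \eqref{form}.
\end{proof}

\begin{lemma}\label{model}
Let $g=2$. Every point of $\Sigma$ has an \'etale neighborhood in
$\bM$ with an \'etale morphism to $T^*\cc^2\times Z_1$ or to $Z_2$,
under which the special loci and the reduced forms correspond.
\end{lemma}

\begin{proof}
Let $V=L\oplus L^{-1}$ underlie the given point, and apply
\eqref{luna} at $(V,\beta)\in\bF$. Since $U\to\bF$ is strongly
\'etale,
\[T^*U=T^*\bF\times_{\bF\git\Gamma}U\git\Gamma ,\]
compatibly with moment maps, canonical forms and stabilizers. So
$T^*U\red\Gamma\to T^*\bF\red\Gamma$ is a base change of
$U\git\Gamma\to\bF\git\Gamma$. Hence it is \'etale and its image
contains our point, and it respects special loci and reduced forms.
The same reasoning applies to $U\to\Gamma\times_GH$. In
$T^*(\Gamma\times_GH)$ the zero set of the moment map is
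$\Gamma\times_G\mu_H^{-1}(0)$, where $\mu_H$ is the moment map of
$T^*H$. So the reduction on this side is $T^*H\red G$.

By \eqref{tangent}, $H=H^1(\End_0V)$. If $L^2\cong\cO_X$, then
$G=\Gamma\cong SO(3)$ and
$H=H^1(\cO_X)\otimes sl(2)=\cc^2\otimes\cc^3$, which gives $Z_2$.
Otherwise $G=\cc^*/\{\pm1\}\cong SO(2)$ and
\[H=H^1(\cO_X)\oplus H^1(L^2)\oplus H^1(L^{-2}).\]
The summands have dimensions $2,1,1$ and weights $0,1,-1$. The last
two form the standard representation of $SO(2)$, which gives
$T^*\cc^2\times Z_1$.
\end{proof}

\subsection{Blow-up of the models}

Let $W=T^*\cc^k$, and let $\LG$ be the Grassmannian of Lagrangian
subspaces of $W$. We regard $\Sym^2W$ as the space of symmetric
$2k\times2k$ matrices and put
\[
\tilde Z_k=\{(q,\Lambda)\in\Sym^2W\times\LG\ :\ q\in\Sym^2\Lambda\}.
\]
This is a vector bundle over $\LG$, so it is smooth and irreducible.

\begin{lemma}\label{blowup}
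For $k=1,2$, the blow-up of $Z_k$ along its reduced special locus is
$\tilde Z_k$, and the reduced form extends to a symplectic form on
$\tilde Z_k$.
\end{lemma}

\begin{proof}
A point of $T^*(\cc^k\otimes\cc^{k+1})$ is a matrix $v$ with $k+1$
columns $v_i=(x_i,y_i)\in W$. The moment map has components
$x_i\cdot y_j-x_j\cdot y_i$. It vanishes exactly when the $v_i$ lie
in a common Lagrangian subspace, and then $\rank v\le k$. By the first
fundamental theorem \cite{We}, the $SO(k+1)$-invariants are generated
by the entries of $q=vv^{T}=\sum v_iv_i^{T}$ and the minors of $v$ of
size $k+1$. These minors vanish on $\mu^{-1}(0)$. A symmetric matrix
of rank $r$ is a sum of $r$ terms $ww^T$ with $w$ in its image, so
\[Z_k=\bigcup_{\Lambda\in\LG}\Sym^2\Lambda\ \subset\ \Sym^2W .\]
If $\rank q=k$, the rows of $v$ span a nondegenerate hyperplane of
$\cc^{k+1}$, so $v$ has trivial stabilizer. If $\rank q<k$, we can
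choose $v$ with two zero columns, and it is fixed by a copy of
$SO(2)$. The special locus is therefore $\{\rank q<k\}$.

This locus is the origin for $k=1$ and the Veronese cone for $k=2$.
In both cases its ideal is generated by the $k\times k$ minors of
$q$. So the blow-up is the closure of the graph of
$q\mapsto[\wedge^kq]$. If $q$ has rank $k$ and image $\Lambda$, then
$\wedge^kq$ is a nonzero multiple of the square of the Pl\"ucker
vector of $\Lambda$. The Pl\"ucker map followed by the Veronese map
is a closed embedding of $\LG$. Hence the blow-up is the closure of
the graph of $q\mapsto\Lambda$, which is $\tilde Z_k$.

Consider the chart of $\tilde Z_k$ where $\Lambda=\{y=Px\}$ with $P$
symmetric. Coordinates on it are $P$ and the upper left $k\times k$
block $Q$ of $q$. If $v\in\mu^{-1}(0)$ lies over a point with
$\det Q\ne0$, then $y_i=Px_i$ and $Q=\sum x_ix_i^T$, whence
\[\sum y_i\cdot dx_i=\tfrac12\tr(P\,dQ).\]
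So the reduced form is $\frac12\tr(dP\wedge dQ)$, which is symplectic
on the whole chart. The group $Sp(W)$ preserves the reduced form and
is transitive on $\LG$, so the translates of this chart cover
$\tilde Z_k$ and the lemma follows.
\end{proof}

Blowing up a reduced subvariety commutes with \'etale base change and
with multiplication by $T^*\cc^2$. Smoothness and the nondegenerate
extension of a 2-form can be checked \'etale locally. So Lemmas
\ref{cot}, \ref{model} and \ref{blowup} prove the following.

\begin{theorem}\label{exist}
For $g=2$, the blow-up of $\bM$ along $\Sigma$ is a projective
symplectic desingularization. \qed
\end{theorem}

\section{Exceptional divisors}

Now let $g\ge2$ be arbitrary, and let $f:Y\to\bM$ be a symplectic
desingularization. Over $\bM^s$ the form $f^*\omega$ is
nondegenerate, so $f$ is \'etale there. Being proper and birational,
it is an isomorphism over $\bM^s$, and we regard $\bM^s$ as an open
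subset of $Y$.

\subsection{Existence of a divisor}

The first step makes no further use of $\omega_Y$.

\begin{proposition}\label{divisor}
$Y-\bM^s$ has an irreducible component of codimension one.
\end{proposition}

\begin{proof}
Choose linearly independent $\alpha_1,\alpha_2\in H^0(K_X)$, and let
\[
A=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
B=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
These matrices have trace $0$ and determinant $1$, and $AB=-BA$.
Define $r:\cc^2\to\bR$ by
\[r(a,b)=(\cO_X^{\oplus2},\ a\alpha_1A+b\alpha_2B,\ \mathrm{id}).\]
A line subbundle of $\cO_X^{\oplus2}$ of degree $\ge0$ is constant,
and $A,B$ have no common eigenvector. So $r(a,b)$ is stable when
$ab\ne0$. A change of frame conjugates the Higgs field, so
\begin{equation}\label{signs}
r(-a,b)=B\cdot r(a,b),\qquad r(a,-b)=A\cdot r(a,b).
\end{equation}
Hence $\pi r(a,b)=m(a^2,b^2)$ for a morphism $m:\cc^2\to\bM$, and
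$m(s,t)\in\bM^s$ when $st\ne0$.

By the valuative criterion of properness, $m$ lifts to $Y$ away from
finitely many points of the axes $st=0$. After rescaling $\alpha_1$,
none of these points lies in the solid torus
\[D=\{(s,t):|s|=1,\ |t|\le1\}.\]
We obtain a smooth map $D\to Y$ which sends $\partial D$ into
$\bM^s$.

Suppose the proposition is false. Then the closed set $Y-\bM^s$ is a
finite union of submanifolds of real codimension at least $4$. As
$\dim_\rr D=3$, transversality lets us move $D$ into $\bM^s$ while
fixing $\partial D$. Every principal $\Gamma$-bundle on $D$ is
trivial, because $D$ retracts to a circle and $\Gamma$ is connected.
So $m|_{\partial D}$ has a continuous lift
$\sigma:\partial D\to\bR^s$. Comparing it with $r$, we get
\[
r(e^{\pi ix},e^{\pi iy})=h(x,y)\cdot\sigma(e^{2\pi ix},e^{2\pi iy})
\]
for a unique continuous map $h:\rr^2\to\Gamma$. Lift $h$ to a
continuous map into $SL(2)$. By \eqref{signs} there are constant
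signs $\epsilon,\epsilon'$ with
\[h(x+1,y)=\epsilon B\,h(x,y),\qquad h(x,y+1)=\epsilon'A\,h(x,y).\]
Computing $h(1,1)$ in two ways gives $AB=BA$, a contradiction.
\end{proof}

\subsection{The rank of the symplectic form on a divisor}

We begin with the families that can occur over such a divisor.

\begin{lemma}\label{triangular}
For a family of strictly semistable pairs parameterized by a smooth
irreducible variety $S$, the form $d\theta_S$ has rank at most $2g$
at a general point.
\end{lemma}

\begin{proof}
The $\phi_s$-invariant subsheaves of $V_s$ of rank $1$ and degree $0$
form a closed subset of a relative Quot scheme, which maps onto $S$.
By semistability they are all subbundles. Choose a smooth irreducible
locally closed subvariety $S'$ of this set which dominates $S$. Since
$S'\to S$ is generically a submersion, we may replace $S$ by $S'$.
Then the family has an invariant line subbundle $\cL$ of degree $0$,
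on which the Higgs field acts by some $\psi$. Let $u:S\to T^*J$ be
the morphism given by $(\cL,\psi)$.

In local frames adapted to $\cL$, the transition matrices and the
Higgs field are
\[
\begin{pmatrix}\lambda_{ij}&*\\0&\lambda_{ij}^{-1}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\psi&*\\0&-\psi\end{pmatrix}.
\]
So $\kappa(\xi)$ is represented by an upper triangular cocycle with
diagonal entries $\pm\xi(\log\lambda_{ij})$, and
$\xi(\log\lambda_{ij})$ is the Kodaira--Spencer cocycle of $\cL$. The
trace of a product of upper triangular matrices depends only on their
diagonals. Hence $\theta_S=2u^*\vartheta$, where $\vartheta$ is the
tautological 1-form of $T^*J$. As $\dim T^*J=2g$, the lemma follows.
\end{proof}

\begin{proposition}\label{rank}
If $E\subset Y-\bM^s$ is an irreducible divisor, then $\omega_Y|_E$
has rank at most $2g$ at a general point of $E$.
\end{proposition}

\begin{proof}
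The projection $Y\times_\bM\bR\to Y$ is a good quotient by
\S\ref{quot}. The closure of $\bR^s$ in $Y\times_\bM\bR$ is
irreducible and invariant. Its image in $Y$ is closed and contains
$\bM^s$, so it is all of $Y$. Let $N$ be the normalization of this
closure, $p:N\to Y$ the resulting surjection, and $T$ the smooth
locus of $N$. The map $T\to\bR$ gives a family of semistable pairs
parameterized by $T$, and
\[p^*\omega_Y=d\theta_T\quad\text{on }T,\]
because by \eqref{form} this holds on the dense open subset $\bR^s$.

Some irreducible component of $p^{-1}(E)$ dominates $E$. It has
codimension one since $E$ is a Cartier divisor, so it meets $T$ since
$N$ is normal. Let $S\subset T$ be a smooth dense open subset of this
component. The pairs parameterized by $S$ are strictly semistable, as
$f(E)\subset\Sigma$. By Lemma \ref{triangular}, the form
$(p|_S)^*\omega_Y=d\theta_S$ has rank at most $2g$ at a general
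point. Since $p|_S:S\to E$ is generically a submersion, the same is
true of $\omega_Y|_E$.
\end{proof}

\begin{corollary}\label{nonexist}
For $g\ge3$, $\bM$ has no symplectic desingularization.
\end{corollary}

\begin{proof}
Given a symplectic desingularization $Y$, Proposition \ref{divisor}
provides a divisor $E\subset Y-\bM^s$. A symplectic form on a vector
space of dimension $6g-6$ has rank $6g-8$ on every hyperplane. So
Proposition \ref{rank} gives $6g-8\le2g$, that is, $g\le2$.
\end{proof}

\end{document}
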